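\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title[Khavinson problem in Hardy spaces]{The Khavinson problem in all harmonic
Hardy spaces and a sharp Schwarz--Pick lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all $n\geq3$ and $1\leq p\leq\infty$, the gradient and the
radial derivative of a function in the harmonic Hardy space $h^p(\Bn)$ obey the
same sharp pointwise estimate. This was known for $p=1,2,\infty$. For $p>1$ we
show that the radial direction remains extremal for every prescribed value of
$u(x)$ if and only if $p\geq\frac{2(n-1)}{n-2}$. For harmonic
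$u\colon\Bn\to(-1,1)$ we find the best bound for $|\nabla u(x)|$ in terms of
$|x|$ and $u(x)$. In $\mathbb{R}^3$ it reads
$$|\nabla u(x)|\leq\frac{3+|x|\,|u(x)|}{2}\cdot\frac{1-u(x)^2}{1-|x|^2},$$
and Melentijevi\'c's inequality follows by maximizing over the value $u(x)$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Sharp bounds for the gradient of a harmonic function}
If $u$ is harmonic in the unit disk and $-1<u<1$, then it is classical that
$|\nabla u(z)|\leq\frac4\pi(1-|z|^2)^{-1}$. This estimate has been developed in
two ways. Kalaj and Vuorinen \cite{KalajVuorinen} took the value of the function
into account and obtained
\begin{equation}\label{eq:KV}
|\nabla u(z)|\leq\frac4\pi\,\frac{1-u(z)^2}{1-|z|^2},
\end{equation}
while Kalaj and Markovi\'c \cite{KalajMarkovic} found the sharp estimate for
boundary values in $L^p$.

Here we carry out both refinements in the unit ball $\Bn$ of $\mathbb{R}^n$,
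$n\geq3$. In these dimensions composition with a M\"obius transformation does
not preserve harmonicity, so an estimate at the origin cannot be moved to other
points, and the main task is to find the direction of the largest derivative.

\subsection{The Khavinson problem in Hardy spaces}
All functions are real-valued, and $n\geq3$. Let $\sigma$ be the normalized area
measure on $\Sn=\partial\Bn$, and let $P(x,\zeta)=(1-|x|^2)|x-\zeta|^{-n}$ be the
Poisson kernel. The space $h^p$ consists of harmonic functions in $\Bn$ with
$\|u\|_p=\sup_{r<1}\|u(r\,\cdot)\|_{L^p(\sigma)}<\infty$. The Poisson integral
maps $L^p(\sigma)$ isometrically onto $h^p$ for $p>1$, and the finite measures
isometrically onto $h^1$; see \cite[Chapter 6]{ABR}. The exponent conjugate to
$p$ is always called $q$.

For $x\in\Bn\setminus\{0\}$ and $l\in\Sn$ put $n_x=x/|x|$ and
$$C_p(x,l)=\sup_{\|u\|_p\leq1}|\ip{\nabla u(x)}{l}|,\qquad
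C_p(x)=\sup_{\|u\|_p\leq1}|\nabla u(x)|=\sup_{|l|=1}C_p(x,l).$$
Khavinson \cite{Khavinson} computed $C_\infty(x,n_x)$ for $n=3$ and conjectured
that it equals $C_\infty(x)$. Kresin and Maz'ya \cite{KM1} considered the
question for general $n$ and $p$.

\begin{problem}\label{pr:1}
Is $C_p(x)=C_p(x,n_x)$?
\end{problem}

Estimates such as \eqref{eq:KV} lead to a finer question. For
$|a|<\|P(x,\cdot)\|_q$, which means $|a|<1$ when $p=\infty$, let
$$C_p(x,l;a)=\sup\{\ip{\nabla u(x)}{l}:\ \|u\|_p\leq1,\ u(x)=a\}.$$
The supremum of this quantity over $l$ is the best bound for $|\nabla u(x)|$
given that $\|u\|_p\leq1$ and $u(x)=a$.

\begin{problem}\label{pr:2}
Is $C_p(x,l;a)$ largest for $l=n_x$ or $l=-n_x$?
\end{problem}

\subsection{Previously known cases}
For $p=\infty$, Problem \ref{pr:1} was answered affirmatively by Markovi\'c
\cite{Markovic} for $x$ close to the sphere, by Kalaj \cite{Kalaj} for $n=4$, and
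by Melentijevi\'c \cite{Melentijevic} for $n=3$, where the result is
\begin{equation}\label{eq:Mel}
|\nabla u(x)|\leq\frac1{\rho^2}
\bigg(\frac{(1+\frac13\rho^2)^{3/2}}{1-\rho^2}-1\bigg)\|u\|_\infty,
\qquad\rho=|x|.
\end{equation}
Liu \cite{Liu1} then settled the case $p=\infty$ in every dimension, by showing
that $C_\infty(x,l)$ is a convex function of $\ip{l}{n_x}$.

For finite $p$, Kresin and Maz'ya \cite{KM1} gave integral representations of
$C_p(x,l)$ and solved the cases $p=1$ and $p=2$. In \cite{KM2} they treated the
half-space for $p=1,2,\infty$. To our knowledge, the other exponents have
remained open in both domains. The three known exponents do not predict the
answer: in the disk it is affirmative for $p=1,2,\infty$, but negative for
$2<p<\infty$ \cite{KalajMarkovic}. The analogous problem for hyperbolic harmonic
functions is studied in \cite{CKM} and \cite{KHM}.

As for prescribed values, Burgeth \cite{Burgeth} estimated the \emph{radial}
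derivative of a harmonic $u\colon\Bn\to(-1,1)$ in terms of $|x|$ and $u(x)$. Liu
\cite{Liu2} conjectured, for $n\geq4$, a value for the best constant $L_n$ in
\begin{equation}\label{eq:Ln}
|\nabla u(x)|\leq L_n\,\frac{1-u(x)^2}{1-|x|^2}.
\end{equation}
Khalfallah, Purti\'c and Mateljevi\'c \cite{KPM} disproved his conjecture by
means of the sharp estimate at $x=0$. They showed that
$|\nabla u(x)|\leq\frac n2\frac{1-u(x)^2}{1-|x|}$, and asked whether
\eqref{eq:Ln} holds with $L_n=\frac n2$. For $n=3$ they wrote Burgeth's radial
estimate in closed form. They also stated \eqref{eq:Ln} with $L_3=2$ as a
consequence of it, without discussing the non-radial directions.

\subsection{Results and plan of the paper}
Throughout the paper $\rho=|x|\in(0,1)$, and
\begin{gather*}
\delta=\frac{n-2}{n}\rho,\qquad \gamma=\frac{n(q-2)}2+1,\qquad
D(z)=1-2\rho z+\rho^2,\\
c_n=\frac{\Gamma(\frac n2)}{\sqrt\pi\,\Gamma(\frac{n-1}2)},\qquad
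p_n=\frac{2(n-1)}{n-2}.
\end{gather*}
Observe that $\gamma\leq0$ if and only if $p\geq p_n$.

In Section \ref{sec:rep} we express all the constants through one function of two
variables, and in Section \ref{sec:id} we compute its derivatives. This leads, in
Section \ref{sec:1}, to the complete solution of Problem \ref{pr:1}.

\begin{theorem}\label{th:1}
Let $n\geq3$ and $1\leq p\leq\infty$. Then $C_p(x,l)$ is a non-decreasing function
of $|\ip{l}{n_x}|$. In particular, $C_p(x)=C_p(x,n_x)$. For $p>1$ the resulting
sharp inequality is
\begin{equation}\label{eq:main}
|\nabla u(x)|\leq\frac{n\,\|u\|_p}{(1-\rho^2)^{1+\frac{n-1}p}}
\bigg(c_n\int_{-1}^1|z-\delta|^q(1-z^2)^{\frac{n-3}2}D(z)^\gamma\,dz\bigg)^{1/q}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:half}
Let $U$ be the Poisson integral of $f\in L^p(\mathbb{R}^{n-1})$ in the half-space
$\mathbb{R}^n_+$, where $n\geq3$ and $1\leq p\leq\infty$. The best constant $K_p$
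in $|\nabla U(x)|\leq K_p\,x_n^{-1-(n-1)/p}\|f\|_p$ is the same as the best
constant for $|\partial U/\partial x_n|$. For $p>1$, with $\omega_n$ the area of
$\Sn$,
$$K_p=\frac{n}{2\,(2^{n-1}\omega_n)^{1/p}}
\bigg(c_n\int_{-1}^1\big|z-\tfrac{n-2}n\big|^q(1-z^2)^{\frac{n-3}2}
(2-2z)^\gamma\,dz\bigg)^{1/q}.$$
\end{corollary}

The answer to Problem \ref{pr:2} depends on $p$. We find the exact threshold in
Section~\ref{sec:2}.

\begin{theorem}\label{th:2}
Let $n\geq3$ and $x\in\Bn\setminus\{0\}$.
\begin{enumerate}
\item[(i)] If $p_n\leq p\leq\infty$ and $|a|<\|P(x,\cdot)\|_q$, then $C_p(x,l;a)$
is a convex function of $\ip{l}{n_x}$. Hence it attains its maximum at $l=n_x$ or
$l=-n_x$.
\item[(ii)] If $1<p<p_n$, then $C_p(x,l;0)$ attains its maximum precisely at the
directions $l$ orthogonal to $x$.
\end{enumerate}
\end{theorem}

In Section \ref{sec:3} we make the case $p=\infty$ explicit. The function
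$$k(z)=c_n(1-z^2)^{\frac{n-3}2}D(z)^{1-\frac n2}$$
is a probability density on $(-1,1)$, as we shall see. For $a\in[-1,1]$ define
$z_a\in[-1,1]$ and $\Lambda_\rho(a)$ by
\begin{equation}\label{eq:Lambda}
\int_{z_a}^1k(z)\,dz=\frac{1+a}2,\qquad
\Lambda_\rho(a)=2\int_{z_a}^1(z-\delta)k(z)\,dz.
\end{equation}

\begin{theorem}\label{th:3}
Let $n\geq3$ and let $u\colon\Bn\to(-1,1)$ be harmonic. Then
\begin{equation}\label{eq:SP}
|\nabla u(x)|\leq\frac{n\,\Lambda_\rho(|u(x)|)}{1-\rho^2}
\leq\frac{n+(n-2)\rho\,|u(x)|}{2}\cdot\frac{1-u(x)^2}{1-\rho^2}.
\end{equation}
For every $x$ and every prescribed value $u(x)\in(-1,1)$, equality holds in the
first inequality for some $u$. The second inequality is an identity when $n=3$.
The best constant in \eqref{eq:Ln} is $L_n=n-1$.
\end{theorem}

The inequalities extend to $x=0$ by continuity. The function $\Lambda_\rho$ is
strictly concave, and its maximum $\int_{-1}^1|z-\delta|k(z)\,dz$ gives the
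constant $C_\infty(x)$. Thus \eqref{eq:SP} contains the estimates of
\cite{Melentijevic} and \cite{Liu1}, and it is strictly stronger for all values
of $|u(x)|$ but one. For $n=3$ this value is
$\rho^{-1}\big(\sqrt{1+\rho^2/3}-1\big)$, and inserting it in \eqref{eq:SP} gives
\eqref{eq:Mel}.

The M\"obius substitution of Section \ref{sec:rep} is taken from \cite{Markovic}
and \cite{Melentijevic}. The idea of proving convexity in $\ip{l}{n_x}$ is Liu's.
The perfect square to which \eqref{eq:Q} below reduces for $q=1$,
$\kappa=\delta$ was found in \cite{Liu1} with Gegenbauer expansions. We replace
these expansions by an integration by parts, which applies to any convex
integrand and leaves the parameter $\kappa$ free. The use of spherical caps for
the radial derivative goes back to Burgeth \cite{Burgeth}.

\section{An integral representation of the sharp constants}\label{sec:rep}

After an orthogonal transformation we may assume that
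$$x=\rho e_1,\qquad l=te_1+\sqrt{1-t^2}\,e_2,\qquad t=\ip{l}{n_x}\in[-1,1].$$
We use two standard facts. Under $\sigma$, a single coordinate $\xi$ has the
density $c_n(1-\xi^2)^{\frac{n-3}2}$ on $(-1,1)$. A pair of orthogonal coordinates
$(\xi,\theta)$ has the density
\begin{equation}\label{eq:slice}
\frac{n-2}{2\pi}(1-\xi^2-\theta^2)^{\frac{n-4}2}
\end{equation}
on the unit disk. For $1\leq q<\infty$ define
\begin{equation}\label{eq:F}
F(t,c)=\int_{\Sn}|\ip{\eta}{l}-c|^q\,D(\eta_1)^\gamma\,d\sigma(\eta),
\qquad (t,c)\in[-1,1]\times\mathbb{R}.
\end{equation}
This function is continuous, and the reflection $\eta_2\mapsto-\eta_2$ shows that
\begin{equation}\label{eq:sym}
F(-t,-c)=F(t,c).
\end{equation}

For $\zeta\in\Sn$ let
$$\eta=x-(1-\rho^2)\frac{\zeta-x}{|\zeta-x|^2}$$
be the second endpoint of the chord through $\zeta$ and $x$. The map
$\zeta\mapsto\eta$ is a conformal involution of $\Sn$, and
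$|\zeta-x|\,|\eta-x|=1-\rho^2$. Hence
$d\sigma(\zeta)=(1-\rho^2)^{n-1}|\eta-x|^{2-2n}d\sigma(\eta)$. Since
$|\eta-x|^2=D(\eta_1)$, we get
\begin{equation}\label{eq:P}
P(x,\zeta)=\frac{D(\eta_1)^{n/2}}{(1-\rho^2)^{n-1}},\qquad
P(x,\zeta)\,d\sigma(\zeta)=D(\eta_1)^{1-\frac n2}d\sigma(\eta)=:d\mu(\eta).
\end{equation}
Moreover,
\begin{equation}\label{eq:gradP}
\frac{\nabla_xP(x,\zeta)}{P(x,\zeta)}
=-\frac{2x}{1-\rho^2}+n\frac{\zeta-x}{|\zeta-x|^2}
=\frac{n}{1-\rho^2}(\delta e_1-\eta).
\end{equation}
So, if $u$ is the Poisson integral of $f$ and $g(\eta)=f(\zeta)$, then
\begin{equation}\label{eq:u}
u(x)=\int_{\Sn}g\,d\mu,\qquad
\nabla u(x)=\frac n{1-\rho^2}\int_{\Sn}(\delta e_1-\eta)\,g(\eta)\,d\mu(\eta).
\end{equation}
The density of $\eta_1$ under $\mu$ is $k$. The choice $u\equiv1$ therefore gives
\begin{equation}\label{eq:moments}
\int_{-1}^1k(z)\,dz=1,\qquad\int_{-1}^1(z-\delta)k(z)\,dz=0.
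\end{equation}

\begin{lemma}\label{lem:rep}
Let $1<p\leq\infty$, $|a|<\|P(x,\cdot)\|_q$ and
$A=n(1-\rho^2)^{-1-\frac{n-1}p}$. Then
\begin{align}
C_p(x,l)&=A\,F(t,\delta t)^{1/q},\label{eq:rep1}\\
C_p(x,l;a)&=\min_{c\in\mathbb{R}}
\Big\{A\,F(t,c)^{1/q}+\frac{na}{1-\rho^2}(\delta t-c)\Big\}.\label{eq:rep2}
\end{align}
\end{lemma}

\begin{proof}
Write an arbitrary real number as $\lambda=\frac n{1-\rho^2}(\delta t-c)$. By
\eqref{eq:gradP},
$$\ip{\nabla_xP}{l}-\lambda P=\frac n{1-\rho^2}\big(c-\ip{\eta}{l}\big)P,$$
and by \eqref{eq:P},
$P^q\,d\sigma(\zeta)=(1-\rho^2)^{-(n-1)(q-1)}D(\eta_1)^\gamma\,d\sigma(\eta)$.
The duality of $L^p$ and $L^q$ yields
\begin{equation}\label{eq:dual}
\sup_{\|u\|_p\leq1}\big(\ip{\nabla u(x)}{l}-\lambda u(x)\big)
=\|\ip{\nabla_xP}{l}-\lambda P\|_q=A\,F(t,c)^{1/q}.
\end{equation}
The case $\lambda=0$ is \eqref{eq:rep1}.

Since the unit ball of $h^p$ is convex, $a'\mapsto C_p(x,l;a')$ is a concave
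function on the interval of all possible values of $u(x)$, and $a$ is an interior
point of this interval. The left side of \eqref{eq:dual} equals
$\sup_{a'}\big(C_p(x,l;a')-\lambda a'\big)$. This is at least
$C_p(x,l;a)-\lambda a$, with equality when $\lambda$ is the slope of a supporting
line at $a$. Formula \eqref{eq:rep2} follows.
\end{proof}

\section{Two differentiation identities}\label{sec:id}

Put $R=1-\eta_1^2-\eta_2^2$. For continuous functions $f,g$ on $[-1,1]$ and
$j=0,1,2$ let
$$I_j[f,g](t)=\int_{\Sn}f(\ip{\eta}{l})\,g(\eta_1)\,R^j\,d\sigma(\eta).$$
The first identity is a spherical counterpart of Price's formula \cite{Price} for
Gaussian integrals.

\begin{lemma}\label{lem:price}
If $f,g\in C^1[-1,1]$, $j\in\{0,1\}$ and $-1<t<1$, then
$$\frac d{dt}I_j[f,g]=\frac1{n-2+2j}\,I_{j+1}[f',g'].$$
\end{lemma}

\begin{proof}
Let $l^\perp=\sqrt{1-t^2}\,e_1-te_2$, $\xi=\ip{\eta}{l}$ and
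$\theta=\ip{\eta}{l^\perp}$. Then
$$\frac{dl}{dt}=\frac{l^\perp}{\sqrt{1-t^2}},\qquad
\eta_1=t\xi+\sqrt{1-t^2}\,\theta,\qquad R=1-\xi^2-\theta^2.$$
Differentiation under the integral sign gives
\begin{equation}\label{eq:rot}
\frac d{dt}I_j[f,g]=\frac1{\sqrt{1-t^2}}
\int_{\Sn}f'(\xi)\,\theta\,g\big(t\xi+\sqrt{1-t^2}\,\theta\big)R^j\,d\sigma.
\end{equation}
We rewrite this as an integral over the disk by \eqref{eq:slice}, note that
$$\theta R^{j+\frac{n-4}2}=-\frac1{n-2+2j}\,
\frac{\partial}{\partial\theta}R^{j+\frac{n-2}2},$$
and integrate by parts in $\theta$. The boundary terms vanish because $n\geq3$,
and the derivative of $g$ cancels the factor $(1-t^2)^{-1/2}$.
\end{proof}

From now on $D$ without an argument means $D(\eta_1)$, and
$$Y=\frac{2\rho}{n-2}\cdot\frac RD.$$
Since $D=(\eta_1-\rho)^2+\eta_2^2+R\geq R$ and $n\geq3$, we have
\begin{equation}\label{eq:Y}
0\leq Y\leq2\rho.
\end{equation}

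\begin{lemma}\label{lem:second}
Let $\phi\in C^2(\mathbb{R})$, let $c_0,\kappa\in\mathbb{R}$, and put
$$G(t)=\int_{\Sn}\phi(X)\,D^\gamma\,d\sigma,\qquad X=\ip{\eta}{l}-c_0-\kappa t.$$
Then for $-1<t<1$
\begin{equation}\label{eq:G}
G'(t)=-\int_{\Sn}\phi'(X)(\kappa+\gamma Y)D^\gamma\,d\sigma,\qquad
G''(t)=\int_{\Sn}\phi''(X)\,Q_\kappa\,D^\gamma\,d\sigma,
\end{equation}
where
\begin{equation}\label{eq:Q}
Q_\kappa=\kappa^2+2\kappa\gamma Y+\tfrac{n-2}n\gamma(\gamma-1)Y^2
=(\kappa+\gamma Y)^2-(q-1)\gamma Y^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $w(z)=D(z)^\gamma$ and $f=\phi(\cdot-c_0-\kappa t)$. Lemma \ref{lem:price} and
the chain rule give
\begin{align*}
G'&=-\kappa I_0[f',w]+\frac{I_1[f',w']}{n-2},\\
G''&=\kappa^2I_0[f'',w]-\frac{2\kappa\,I_1[f'',w']}{n-2}
+\frac{I_2[f'',w'']}{n(n-2)}.
\end{align*}
From $w'=-2\rho\gamma w/D$ and $w''=4\rho^2\gamma(\gamma-1)w/D^2$ we obtain
$$\frac{Rw'}{n-2}=-\gamma Yw,\qquad
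\frac{R^2w''}{n(n-2)}=\frac{n-2}n\gamma(\gamma-1)Y^2w.$$
This proves \eqref{eq:G} with the first expression for $Q_\kappa$. The second one
follows from $\gamma-\frac{n-2}n(\gamma-1)=\frac{2\gamma+n-2}n=q-1$.
\end{proof}

We shall apply Lemma \ref{lem:second} to
$\phi_\varepsilon(s)=(s^2+\varepsilon^2)^{q/2}$, $\varepsilon>0$, and denote the
corresponding function $G$ by $G_\varepsilon$. As $\phi_\varepsilon^{1/q}$ is
positive and convex,
\begin{equation}\label{eq:phi}
\phi_\varepsilon''\geq\frac{q-1}q\cdot
\frac{(\phi_\varepsilon')^2}{\phi_\varepsilon}\geq0.
\end{equation}
Each $G_\varepsilon$ is continuous on $[-1,1]$, and
$G_\varepsilon(t)\to F(t,c_0+\kappa t)$ as $\varepsilon\to0$. Convexity and
concavity survive this limit.

\section{Proof of Theorem \ref{th:1}}\label{sec:1}

Let $p>1$. We claim that $Q_\delta\geq0$. If $\gamma\leq0$, this is clear from the
second expression in \eqref{eq:Q}. If $\gamma>0$, the first expression and
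\eqref{eq:Y} give
$$Q_\delta=\delta^2+\frac{n-2}n\,\gamma Y\,(2\rho-Y+\gamma Y)\geq0.$$
By Lemma \ref{lem:second} with $c_0=0$ and $\kappa=\delta$, the functions
$G_\varepsilon$ are convex. Hence $F(t,\delta t)$ is convex on $[-1,1]$. It is even
by \eqref{eq:sym}, so it is a non-decreasing function of $|t|$. By
\eqref{eq:rep1} the same holds for $C_p(x,l)$, and the value $t=1$ gives
\eqref{eq:main}.

For $p=1$ we have $C_1(x,l)=\|\ip{\nabla_xP}{l}\|_\infty
=\lim_{q\to\infty}\|\ip{\nabla_xP}{l}\|_q$, and monotonicity passes to the limit.
\qed

\begin{proof}[Proof of Corollary \ref{cor:half}]
By translation and dilation we may take $x=e_n$. The Poisson kernel is
$P_+(x,y)=\frac2{\omega_n}x_n|x-y|^{-n}$, $y\in\partial\mathbb{R}^n_+$. The
stereographic projection $\eta=e_n+2(y-e_n)|y-e_n|^{-2}\in\Sn$ gives, at $x=e_n$,
$$P_+=\frac{|\eta-e_n|^n}{2^{n-1}\omega_n},\qquad
P_+\,dy=|\eta-e_n|^{2-n}d\sigma(\eta),\qquad
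\frac{\nabla_xP_+}{P_+}=\frac n2\Big(\eta-\frac{n-2}ne_n\Big).$$
Thus, for $p>1$ and $t=\ip{l}{e_n}$,
$$\|\ip{\nabla_xP_+}{l}\|_q=\frac n2\,(2^{n-1}\omega_n)^{-1/p}\,
F(t,\delta t)^{1/q}\Big|_{\rho=1}.$$
We have $2\rho(1-z)\leq D(z)\leq4$, and $(1-\eta_1)^\gamma$ is integrable on $\Sn$
because $\gamma\geq1-\frac n2$. By dominated convergence, the function
$F(t,\delta t)$ for $\rho=1$ is the limit of those for $\rho<1$. It is therefore
largest at $t=1$. The case $p=1$ follows again by letting $q\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{th:2}}\label{sec:2}

\subsection{The case $p\geq p_n$}
Here $\gamma\leq0$, so $Q_\kappa\geq(\kappa+\gamma Y)^2$ for \emph{every} $\kappa$.
By \eqref{eq:G}, \eqref{eq:phi} and the Cauchy--Schwarz inequality,
$$G_\varepsilon''\geq\frac{q-1}q\int_{\Sn}
\frac{\phi_\varepsilon'(X)^2}{\phi_\varepsilon(X)}(\kappa+\gamma Y)^2D^\gamma\,d\sigma
\geq\frac{q-1}q\cdot\frac{(G_\varepsilon')^2}{G_\varepsilon}.$$
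This says that $G_\varepsilon^{1/q}$ is convex. Hence $F^{1/q}$ is convex along
every line $c=c_0+\kappa t$. By Minkowski's inequality it is also convex in $c$ for
fixed $t$. The expression in braces in \eqref{eq:rep2} is thus jointly convex in
$(t,c)$, and so its minimum over $c$ is convex in $t$. This proves (i).

\subsection{The case $1<p<p_n$}
Now $\gamma>0$ and $1<q<\infty$, and $\phi(s)=|s|^q$ is strictly convex and of
class $C^1$. By \eqref{eq:rep2},
$$C_p(x,l;0)=A\,H(t)^{1/q},\qquad
H(t)=\min_{c\in\mathbb{R}}F(t,c)=\min_{|c|\leq1}F(t,c).$$
The function $H$ is continuous. By \eqref{eq:sym} it is even and $H(0)=F(0,0)$. We
must show that $H(t)<H(0)$ for $0<t\leq1$.

Let $b=\frac{1+\rho^2}{2\rho}>1$, so that $D(z)=2\rho(b-z)$. In the coordinates of
Lemma \ref{lem:price} put $\theta=-\sqrt{1-\xi^2}\,v$. By \eqref{eq:slice}, $\xi$
and $v$ are independent under $\sigma$, and $v$ has density proportional to
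$(1-v^2)^{\frac{n-4}2}$ on $(-1,1)$. We write $\mathbb{E}$ for the average over $v$.
We have
\begin{equation}\label{eq:Dv}
D=2\rho\big(b-t\xi+\sqrt{1-t^2}\sqrt{1-\xi^2}\,v\big)
=D(t\xi)\big(1+\beta(\xi)v\big),
\end{equation}
where $\beta(\xi)=\sqrt{1-t^2}\sqrt{1-\xi^2}/(b-t\xi)\in[0,1)$. For $\nu>0$ and
$0\leq\beta<1$ set
$$J_\nu(\beta)=\mathbb{E}(1+\beta v)^\nu,\qquad
m_\nu(\beta)=\frac{\mathbb{E}\,[v(1+\beta v)^\nu]}{J_\nu(\beta)},$$
and define
$$W(\xi)=c_n(1-\xi^2)^{\frac{n-3}2}D(t\xi)^\gamma J_\gamma(\beta(\xi)),\qquad
M(\xi)=\sqrt{1-\xi^2}\;m_\gamma(\beta(\xi)).$$
Then \eqref{eq:F} and, for $t<1$, \eqref{eq:rot} become
\begin{align}
F(t,c)&=\int_{-1}^1\phi(\xi-c)W(\xi)\,d\xi,\label{eq:FW}\\
\sqrt{1-t^2}\;\partial_tF(t,c)&=-\int_{-1}^1\phi'(\xi-c)M(\xi)W(\xi)\,d\xi.
\label{eq:Ft}
\end{align}

The middle expression in \eqref{eq:Dv} shows that $W(-\xi)>W(\xi)$ for $0<\xi<1$
and $0<t\leq1$. By \eqref{eq:FW}, $\partial_cF(t,0)>0$, while clearly
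$\partial_cF(t,-1)<0$. So $F(t,\cdot)$ has its minimum at a point $c=-d$ with
$0<d<1$, and
\begin{equation}\label{eq:strict}
H(t)<F(t,0).
\end{equation}

If $\gamma\leq1$, then $Q_0\leq0$ by \eqref{eq:Q}. Hence $F(t,0)$ is concave and
even, so $F(t,0)\leq F(0,0)=H(0)$, and \eqref{eq:strict} completes the proof. For
$\gamma>1$ we need one more lemma.

\begin{lemma}\label{lem:mono}
Let $\gamma>1$ and $0<t<1$. On the interval $0<\xi<1$ we have $M(\xi)>M(-\xi)$, the
function $M(-\xi)$ is decreasing, and the function $W(-\xi)/W(\xi)$ is increasing.
\end{lemma}

\begin{proof}
For $\nu>0$, the derivative $m_\nu'(\beta)$ is $\nu$ times the covariance of $v$ and
$v/(1+\beta v)$ with respect to the probability weight
$(1+\beta v)^\nu/J_\nu(\beta)$. Both are increasing functions of $v$, so
$m_\nu'>0$. As $m_\nu(0)=0$, the function $m_\nu$ is positive and increasing on
$(0,1)$.

Put $\beta_\pm=\beta(\pm\xi)$. Then $\beta_+>\beta_-$, and $\beta_-$ decreases in
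$\xi$. This gives the first two assertions. Next,
$\beta J_\gamma'=\gamma(J_\gamma-J_{\gamma-1})$ and
$J_\gamma=(1+\beta m_{\gamma-1})J_{\gamma-1}$. Therefore
$$\chi(\beta):=\frac{\beta J_\gamma'(\beta)}{J_\gamma(\beta)}
=\gamma-\frac{\gamma}{1+\beta m_{\gamma-1}(\beta)}$$
is increasing and less than $\gamma$. Since
$\frac d{d\xi}\log\beta_\pm=-\frac{\xi}{1-\xi^2}\pm\frac t{b\mp t\xi}$, we find
$$\frac d{d\xi}\log\frac{W(-\xi)}{W(\xi)}
=\frac{t\,(\gamma-\chi(\beta_-))}{b+t\xi}
+\frac{t\,(\gamma-\chi(\beta_+))}{b-t\xi}
+\frac{\xi\,(\chi(\beta_+)-\chi(\beta_-))}{1-\xi^2},$$
and all three terms are positive.
\end{proof}

Let $\gamma>1$ and $0<t<1$, and consider
$$\Psi(\xi)=\phi'(d+\xi)W(\xi)+\phi'(d-\xi)W(-\xi),\qquad0<\xi<1.$$
The condition $\partial_cF(t,-d)=0$ means that $\int_0^1\Psi\,d\xi=0$. On $(0,d]$
we have $\Psi>0$. On $(d,1)$ the sign of $\Psi$ is that of
$$1-\Big(\frac{\xi-d}{\xi+d}\Big)^{q-1}\frac{W(-\xi)}{W(\xi)},$$
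which is decreasing by Lemma \ref{lem:mono}. Thus $\Psi$ changes sign exactly once,
from positive to negative, at some point $\xi_0$. Using Lemma \ref{lem:mono} again,
\begin{align*}
\int_{-1}^1\phi'(\xi+d)M(\xi)W(\xi)\,d\xi
&>\int_0^1\Psi(\xi)M(-\xi)\,d\xi\\
&=\int_0^1\Psi(\xi)\big(M(-\xi)-M(-\xi_0)\big)\,d\xi\geq0.
\end{align*}
By \eqref{eq:Ft}, $\partial_tF(t,-d)<0$, and so
$H(t+\tau)\leq F(t+\tau,-d)<H(t)$ for all small $\tau>0$. Consequently, on any
interval $[t_1,t_2]\subset(0,1]$ the minimum of $H$ is attained only at $t_2$.
Hence $H$ is strictly decreasing on $[0,1]$, which proves (ii). \qed

\section{Proof of Theorem \ref{th:3}}\label{sec:3}

We write $\Lambda=\Lambda_\rho$ and keep the notation $b=\frac{1+\rho^2}{2\rho}$.
By \eqref{eq:Lambda}, $z_a$ decreases from $1$ to $-1$ as $a$ runs over $[-1,1]$,
and $dz_a/da=-1/(2k(z_a))$ for $|a|<1$. Hence
\begin{equation}\label{eq:Lder}
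\Lambda'(a)=z_a-\delta,\qquad\Lambda''(a)=-\frac1{2k(z_a)}.
\end{equation}
In particular $\Lambda$ is strictly concave, belongs to $C^1[-1,1]$, and is largest
when $z_a=\delta$. With \eqref{eq:moments} we also get
\begin{equation}\label{eq:ends}
\Lambda(\pm1)=0,\qquad\Lambda'(\pm1)=\mp1-\delta.
\end{equation}

The next lemma decides between the two radial directions. It expresses a skewness
property of $k$, of the kind considered by van Zwet \cite{vanZwet}.

\begin{lemma}\label{lem:skew}
$\Lambda(a)\geq\Lambda(-a)$ for $0\leq a\leq1$.
\end{lemma}

\begin{proof}
The difference $\Lambda(a)-\Lambda(-a)$ vanishes at $a=0$ and $a=1$, so it is enough
to show that it is concave. By \eqref{eq:Lder} this amounts to
\begin{equation}\label{eq:kk}
k(z_a)\leq k(z_{-a}),\qquad0<a<1.
\end{equation}
For $n=3$ this holds because $k$ is increasing and $z_a<z_{-a}$.

Let $n\geq4$ and $\nu=\frac{n-2}{n-3}\in(1,2]$. Then $k$ is a constant multiple of
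$r^{(n-3)/2}$, where $r(z)=(1-z^2)(b-z)^{-\nu}$. For $0<\lambda<\max r$ the function
$$T(z)=1-z^2-\lambda(b-z)^\nu$$
is strictly concave and negative at $\pm1$. It has two simple zeros
$y_1(\lambda)<y_2(\lambda)$ in $(-1,1)$, and $r>\lambda$ exactly on $(y_1,y_2)$.
Since $T'''=\lambda\nu(\nu-1)(\nu-2)(b-z)^{\nu-3}\leq0$, the derivative $T'$ is
concave, and therefore
$$0=\int_{y_1}^{y_2}T'(z)\,dz\geq\frac{y_2-y_1}2\big(T'(y_1)+T'(y_2)\big).$$
Thus $0<T'(y_1)\leq-T'(y_2)$. Implicit differentiation gives
$y_i'(\lambda)=(b-y_i)^\nu/T'(y_i)$, whence $y_1'+y_2'\geq0$. The difference
$\int_{-1}^{y_1}k-\int_{y_2}^1k$ tends to $0$ as $\lambda\to0$, and its derivative
is $k(y_1)(y_1'+y_2')$, because $k(y_1)=k(y_2)$. So this difference is non-negative.

Now take any $\lambda\in(0,r(z_a))$. Then $y_1<z_a<z_{-a}$ and
$$\int_{z_{-a}}^1k=\frac{1-a}2=\int_{-1}^{z_a}k>\int_{-1}^{y_1}k\geq\int_{y_2}^1k.$$
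Hence $y_1<z_{-a}<y_2$, that is, $r(z_{-a})>\lambda$. Letting $\lambda\to r(z_a)$ we
obtain \eqref{eq:kk}.
\end{proof}

\begin{lemma}\label{lem:cubic}
$\Lambda(a)\leq\frac12(1-a^2)(1+\delta a)$ on $[-1,1]$, with identity for $n=3$.
\end{lemma}

\begin{proof}
Let $\Delta(a)=\frac12(1-a^2)(1+\delta a)-\Lambda(a)$. By \eqref{eq:ends},
$\Delta(\pm1)=\Delta'(\pm1)=0$.

The function $(s_1,s_2)\mapsto s_1^{n-2}s_2^{3-n}=s_2\,(s_1/s_2)^{n-2}$ is convex
for $s_1,s_2>0$ and non-increasing in $s_2$. Substituting the linear function
$s_1=D(z)$ and the concave function $s_2=1-z^2$, we see that $k^{-2}$ is convex on
$(-1,1)$. By \eqref{eq:Lder},
$$\Delta'''(a)=-3\delta-\tfrac18\,(k^{-2})'(z_a),$$
which is non-decreasing in $a$. So $\Delta''$ is convex, and the set where
$\Delta''<0$ is either empty or an interval $(a_1,a_2)$. In the first case put
$a_1=a_2=0$. On $[-1,a_1]$ and on $[a_2,1]$ the function $\Delta$ is convex and
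vanishes, together with $\Delta'$, at the outer endpoint. Hence $\Delta\geq0$ there.
On $[a_1,a_2]$ it is concave with non-negative values at the ends, so $\Delta\geq0$
there as well.

If $n=3$, then $k^{-2}$ and $\Delta''$ are linear. The same argument then applies to
$-\Delta$, and $\Delta\equiv0$.
\end{proof}

We can now prove the theorem. Let $|a|<1$. Suppose that $u$ is as in \eqref{eq:u},
with $|g|\leq1$ and $u(x)=a$. Then
$$\frac{1-\rho^2}n\ip{\nabla u(x)}{-e_1}=\int_{\Sn}(\eta_1-\delta)g\,d\mu
=\int_{\Sn}(\eta_1-z_a)g\,d\mu+(z_a-\delta)a.$$
The last expression is largest for $g=\sgn(\eta_1-z_a)$. By \eqref{eq:Lambda} and
\eqref{eq:moments}, this $g$ satisfies $\int g\,d\mu=a$ and gives the value
$\Lambda(a)$. Let $u_a$ be the corresponding harmonic function. Its boundary values
are $-1$ on a spherical cap centered at $n_x$ and $1$ on the rest of the sphere.
Applying the same reasoning to $-u$, we conclude that
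$$C_\infty(x,-n_x;a)=\frac{n\,\Lambda(a)}{1-\rho^2},\qquad
C_\infty(x,n_x;a)=\frac{n\,\Lambda(-a)}{1-\rho^2}.$$

Theorem \ref{th:2}(i) and Lemma \ref{lem:skew} now yield the first inequality in
\eqref{eq:SP}. Equality holds for $u_a$ if $a\geq0$ and for $-u_{-a}$ if $a<0$, and
these functions map $\Bn$ into $(-1,1)$. The second inequality, together with the
identity for $n=3$, is Lemma \ref{lem:cubic}.

Finally, \eqref{eq:SP} shows that $L_n\leq n-1$. On the other hand, by
\eqref{eq:ends},
$$\lim_{a\to1}\frac{(1-\rho^2)\,|\nabla u_a(x)|}{1-u_a(x)^2}
=\lim_{a\to1}\frac{n\,\Lambda(a)}{1-a^2}=\frac{n+(n-2)\rho}2,$$
and this tends to $n-1$ as $\rho\to1$. Hence $L_n=n-1$. \qed

\end{document}
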